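# The modular character of a quantum group to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a deformation $A_h$ of a noetherian algebra satisfying a Gorenstein condition, Chemla attached the character $\theta_{A_h}$ by which $A_h$ acts on $\mathrm{Ext}^d_{A_h}(k[[h]],A_h)$. For a quantized enveloping algebra she showed that it reduces to $\mathrm{tr\,ad}$ modulo $h$. We compute it exactly. For every universal quantization, realized on the symmetric algebra, and every Lie superbialgebra of finite rank over $k[[h]]$, it is evaluation at $\mathrm{str\,ad}$. This determines the character for all quantized enveloping algebras, quantum formal series Hopf algebras and quantized affine algebraic groups of finite dimension. We deduce that a quantized enveloping algebra is Calabi–Yau exactly when its dequantization is unimodular. We also remove the noetherian hypothesis from Chemla's theorem and prove its converse.

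## 1. Introduction

Fix a field $k$ of characteristic zero and write $K=k[[h]]$. Let $A_h$ be a deformation of a $k$-algebra $A_0$, acting $K$-linearly on $K$. Consider the condition
$$
\mathrm{Ext}^i_{A_0}(k,A_0)=0\quad(i\ne d),\qquad \mathrm{Ext}^d_{A_0}(k,A_0)\simeq k. \tag{G}
$$
The main theorem of [C2] assumes that $A_0$ is noetherian and satisfies (G). It says that $\mathrm{Ext}^i_{A_h}(K,A_h)$ vanishes for $i\neq d$ and that $\Omega_{A_h}=\mathrm{Ext}^d_{A_h}(K,A_h)$ is $K$-free of rank one. Right multiplication on $\Omega_{A_h}$ defines a character $\theta_{A_h}$, and the theorem identifies this character modulo $h$. It is applied there to three families: quantized enveloping algebras, quantum formal series Hopf algebras and quantized affine algebraic groups.

Our purpose is to determine $\theta_{A_h}$ to all orders for these three families. Let $Q$ be a universal quantization of Lie bialgebras, for instance that of Etingof and Kazhdan. If $\mathfrak g$ is a Lie bialgebra over $K$, then $Q(\mathfrak g)$ is a Hopf algebra structure on the $h$-adic completion of $S(\mathfrak g)$. Its elements can therefore be evaluated at points of $\mathfrak g^*$.

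**Theorem 6.1.** *Let $Q$ be any universal quantization and let $\mathfrak g$ be a Lie superbialgebra over $K$, free of rank $n|m$. Put $A_h=Q(\mathfrak g)$ and $\tau(x)=\mathrm{str}(\mathrm{ad}\,x)$. Then $\mathrm{Ext}^i_{A_h}(K,A_h)$ is zero for $i\ne n$ and free of rank one for $i=n$, and*
$$\theta_{A_h}(f)=f(\tau)\qquad\text{for all } f\in A_h .$$

In particular $\theta_{A_h}(x)=\mathrm{str}(\mathrm{ad}\,x)$ for $x\in\mathfrak g$, with no correction term. Every Hopf deformation of the enveloping algebra of a finite dimensional Lie algebra is some $Q(\mathfrak g)$, so the first family is covered. The other two are treated in Theorem 7.1.

The proof rests on the following result, in which the rank is arbitrary.

**Theorem 5.3.** *Let $R$ be a commutative $k$-algebra, $h\in R$ a nilpotent element, $\mathfrak g$ an $R$-free Lie bialgebra and $\chi$ a character of $\mathfrak g$. Let $\widehat\chi$ be evaluation at $\chi$. Then, for all $i$,*
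$$\mathrm{Tor}_i^{Q(\mathfrak g)}(R_{\widehat\chi},R)\simeq \mathrm{Tor}_i^{U(\mathfrak g)}(R_\chi,R).$$

As an application, we obtain the Nakayama automorphism in a form that does not involve the antipode.

**Theorem 8.2.** *Let $\mathfrak g$ be a Lie bialgebra over $K$, free of finite rank, and let $\kappa$ be evaluation at $\tau/2$. Then $a\mapsto\kappa(a_1)a_2\kappa(a_3)$ is a Nakayama automorphism of $Q(\mathfrak g)$. The algebra $Q(\mathfrak g)$ is Calabi–Yau if and only if $\tau=0$.*

Finally, Theorem 2.2 shows that, for an arbitrary algebra $A_0$, condition (G) is equivalent to the conclusion of Chemla's theorem. This part is a routine use of completeness, in the manner of [K-S].

**Remarks on earlier work.** The reduction of Theorem 6.1 modulo $h$ is in [C1]. In [C2], $\theta_{A_h}$ is computed for semisimple Lie algebras and in some examples, and its compatibility with quantum duality is proved.

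The closest general result is due to Dolgushev [D]. For a deformation quantization of a smooth complex affine variety with trivial canonical bundle, he writes the Nakayama automorphism as the exponential of a derivation. This derivation is obtained, through the formality morphism, from the modular vector field of the Kontsevich class. He also proves that the dualizing bimodule is free exactly when that class is unimodular. Our formula is explicit, uses no formality morphism, and includes the super case.

For the Etingof–Kazhdan functor and trivial coefficients, the coalgebra counterpart of Theorem 5.3 is [H, Theorem 7.1]. The acyclicity of free Lie algebras is a familiar tool in universal quantization (see [E-H]). We use it through the standard resolutions of [B-B].

## 2. Deformation algebras

A $K$-module is *topologically free* if it is torsion free, and separated and complete for the $h$-adic topology. A *deformation* of $A_0$ is a topologically free $K$-algebra $A_h$ with $A_h/hA_h=A_0$.

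**Lemma 2.1.** *Let $(C,D)$ be a complex of topologically free $K$-modules. If cocycles $z_1,\dots,z_s\in C^i$ span $H^i(C/hC)$, they generate $H^i(C)$. In particular, $H^i(C/hC)=0$ implies $H^i(C)=0$.*

*Proof.* A cocycle $z$ can be written $z=\sum c_jz_j+Db+hz'$ with $c_j\in k$. As there is no torsion, $z'$ is a cocycle. Repeat with $z'$ and sum the resulting series. $\square$

**Theorem 2.2.** *Let $A_h$ be a deformation of any $k$-algebra $A_0$, acting $K$-linearly on $K$. Then (G) holds if and only if $\mathrm{Ext}^i_{A_h}(K,A_h)$ is zero for $i\neq d$ and free of rank one for $i=d$. In that case, for every $r\geq1$, there is an isomorphism of right modules*
$$\Omega_{A_h}/h^r\Omega_{A_h}\simeq \mathrm{Ext}^d_{A_h/h^r}(K/h^r,A_h/h^r).$$

*Proof.* Take a free resolution $P\to K$, with no restriction on the ranks, and put $C=\mathrm{Hom}_{A_h}(P,A_h)$. Each $C^i$ is a product of copies of $A_h$, hence is topologically free. Since $P$ and $K$ are torsion free, $P/h^rP$ is a free resolution of $K/h^r$ over $A_h/h^r$. Its dual is $C/h^rC$. We have exact sequences of right modules
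$$0\to H^i(C)/h^r\to H^i(C/h^rC)\to \ker\big(h^r\text{ on }H^{i+1}(C)\big)\to0 .$$
They prove the "if" part and, once the equivalence is known, the last assertion.

Assume (G). By Lemma 2.1, $H^i(C)=0$ for $i\ne d$. The sequences for $r=1$ show that $H^d(C)$ is torsion free and that $H^d(C)/h\simeq H^d(C/hC)\simeq k$. By Lemma 2.1 it is cyclic, so it is free of rank one. $\square$

## 3. Universal quantizations

### 3.1. Definition and first properties

A *universal operation of degree $s$* is a $k$-linear combination of composites of tensor products of brackets, cobrackets and permutations, each composite containing exactly $s$ cobrackets.

A *universal quantization* $Q$ consists of a product $*=\sum h^sm_s$ and a coproduct $\Delta=\sum h^s\Delta_s$ on $S(\mathfrak g)$ with the following properties.

* The homogeneous components of $m_s$ and $\Delta_s$ are universal operations of degree $s$.
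* The Hopf algebra axioms follow formally from the Lie bialgebra axioms. The unit is $1$, and the counit $\epsilon$ is the projection onto $S^0(\mathfrak g)$.
* Symmetrization identifies $(m_0,\Delta_0)$ with the Hopf structure of $U(\mathfrak g)$, and $\Delta_1-\Delta_1^{op}=\delta$ on $\mathfrak g$.

Universal quantizations exist [E-K, Theorem 1.2]. Each of them is an equivalence from topologically free Lie bialgebras over $K$ to Hopf deformations of enveloping algebras ([E-K, Theorem 2.1] and [E-E, §4]). We fix one. Juxtaposition will denote the commutative product of $S(\mathfrak g)$ in Sections 3 to 5.

A *base* is a commutative $k$-algebra $R$ with a nilpotent element $h$. In §3.2 and §6.2 we allow $R$ to be supercommutative, with $h$ even, and use the sign rule. Lie (super)bialgebras over a base are always free as modules. Then $Q(\mathfrak g)=S_R(\mathfrak g)$ requires no completion, and $Q(f)=S(f)$ for a morphism $f$. Over $K$ we put $Q(\mathfrak g)=\varprojlim Q(\mathfrak g/h^r\mathfrak g)$.

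Since $h$ is nilpotent, a map of free $R$-modules which is bijective modulo $h$ is bijective. For the same reason, $\mathfrak g$ generates the algebra $Q(\mathfrak g)$.

If the bracket and cobracket of $\mathfrak a$ are zero, then $Q(\mathfrak a)$ is the usual Hopf algebra $S(\mathfrak a)$. A *character* of $\mathfrak g$ is an even linear form $\chi$ vanishing on brackets. By antisymmetry, $(\chi\otimes\chi)\delta=0$, so $\chi:\mathfrak g\to R$ is a morphism of Lie bialgebras. Composing $Q(\chi):Q(\mathfrak g)\to R[t]$ with $t\mapsto1$, we see that
$$\widehat\chi:Q(\mathfrak g)\to R,\qquad f\mapsto f(\chi),$$
is an algebra morphism.

### 3.2. The character over a base

**Proposition 3.1.** *Let $\mathfrak g$ be a Lie superbialgebra of rank $n|m$ over a base $R$, and let $A=Q(\mathfrak g)$.*

*a) The trivial module $R$ has a resolution $P=A\otimes_R\Lambda^\bullet\mathfrak g$ which reduces modulo $h$ to the Koszul resolution.*

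*b) $\mathrm{Ext}^\bullet_A(R,A)$ is free of rank one over $R$ and concentrated in degree $n$. The resulting character $\theta_{\mathfrak g}:A\to R$ is compatible with isomorphisms and with change of base.*

*c) If $\mathfrak a$ has finite rank, zero bracket and zero cobracket, then $\theta_{\mathfrak g\oplus\mathfrak a}$ restricts to $\theta_{\mathfrak g}$.*

*Proof.* a) We lift the differentials one at a time, as in [C2, §6.2]. Suppose that $P_q\to\dots\to P_0\to R\to0$ has been constructed and is exact. It splits over $R$. If $Z$ is the kernel of its first map, $Z/hZ$ is therefore the corresponding Koszul kernel. Send the basis of $P_{q+1}$ to lifts in $Z$ of its Koszul images. The map $P_{q+1}\to Z$ is onto modulo $h$, hence onto.

b) Write $\mathfrak g=R\otimes V$. Then
$$\mathrm{Hom}_A(P,A)=R\otimes\Lambda^\bullet V^*\otimes S(V),$$
with differential $D_0+\pi$, where $D_0$ is the differential for the abelian Lie superalgebra $V$. Over $k$, the cohomology of $D_0$ is one dimensional and lies in degree $n$. This is immediate in dimensions $1|0$ and $0|1$, and follows in general by taking tensor products.

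Give $\Lambda^bV^*\otimes S^aV$ the weight $a-b$. Choose a weight preserving contraction of the $D_0$-complex onto its cohomology, with homotopy $\eta$. Modulo $h$, $\pi$ lowers the weight. As $\pi\eta$ preserves $b$, it is locally nilpotent modulo $h$. Hence $1\pm\pi\eta$ is invertible. The homological perturbation lemma [Cr] now shows that $\mathrm{Hom}_A(P,A)$ is homotopy equivalent over $R$ to a free module of rank one placed in degree $n$.

This equivalence and the $R$-splitting of $P\to R$ survive any change of base, which proves b).

c) Let $p_1,p_2$ be the two projections. The algebra morphism
$$(Q(p_1)\otimes Q(p_2))\Delta:Q(\mathfrak g\oplus\mathfrak a)\to A\otimes S(\mathfrak a)$$
is bijective modulo $h$, hence bijective. It sends $a\in A$ to $a\otimes1$. Take the tensor product of the two resolutions and use the homotopy equivalences of b). $\square$

## 4. A two dimensional example

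One computation will be needed to fix a universal power series in Section 5. Let $\mathfrak b=kH\oplus kX$, with
$$[H,X]=X,\qquad\delta H=0,\qquad \delta X=H\wedge X=H\otimes X-X\otimes H.$$

**Proposition 4.1.** *In $Q(\mathfrak b[[h]])$ one has $H*X-X*H=X$.*

*Proof.* First let $\mathfrak l$ be any Lie bialgebra over $k$, and let $\mathcal D$ be a $K$-linear derivation and coderivation of $Q(\mathfrak l[[h]])$. Its reduction modulo $h$ preserves the primitive elements and is compatible with the reduction of $(\Delta-\Delta^{op})/h$. It thus restricts to a map $D_0:\mathfrak l\to\mathfrak l$ which is a derivation of the bracket and a coderivation of $\delta$.

The derivation $\widetilde D_0$ of $S(\mathfrak l)$ extending $D_0$ commutes with all universal operations. It is therefore a derivation and coderivation of $Q(\mathfrak l[[h]])$, congruent to $\mathcal D$ modulo $h$. Repeating the argument with $(\mathcal D-\widetilde D_0)/h$, we get $\mathcal D=\sum h^s\widetilde D_s$. Hence *$\mathcal D$ preserves $\mathfrak l[[h]]$ and is a derivation of its undeformed bracket.*

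If $H\in\mathfrak l$ and $\delta H=0$, then $H$ is primitive in the quantization, by functoriality for $kH\subset\mathfrak l$. So the above applies to $\mathcal D=[H,-]_*$.

Derivations of $\mathfrak b$ preserve $kX$. Thus $[H,X]_*=c(h)X$ for a series $c$ with $c(0)=1$. By rescaling and functoriality, the relations $\delta H=0$, $[H,Y]=\alpha Y$ and $\delta Y=\beta H\wedge Y$ in any $\mathfrak l$, with $\alpha\ne0$, imply
$$[H,Y]_*=\alpha\, c(\alpha\beta h)\,Y. \tag{1}$$

Now let $\mathfrak l$ be the semidirect product of $kH$ with the free Lie algebra on $X_1,X_2$, where
$$[H,X_i]=\alpha_iX_i,\qquad\delta H=0,\qquad \delta X_i=\beta_iH\wedge X_i .$$
This is a Lie bialgebra. Indeed, it is the quotient of the free Lie bialgebra on the Lie coalgebra $\langle H,X_1,X_2\rangle$ (recalled in §5.2) by the elements $r_i=[H,X_i]-\alpha_iX_i$, and $\delta r_i=\beta_iH\wedge r_i$. For $Z=[X_1,X_2]$, the cocycle condition gives
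$$\delta Z=(\beta_1+\beta_2)H\wedge Z-(\alpha_1\beta_2+\alpha_2\beta_1)X_1\wedge X_2 .$$

Take $(\alpha_1,\alpha_2)=(1,2)$ and $(\beta_1,\beta_2)=(1,-2)$. Then $[H,Z]=3Z$ and $\delta Z=-H\wedge Z$. Since $[H,-]_*$ is a derivation of the bracket, (1) yields
$$3c(-3h)=c(h)+2c(-4h).$$
For $s\ge1$, the integers $3(-3)^s$ and $1+2(-4)^s$ differ modulo $4$. So the coefficient of $h^s$ in $c$ is zero, and $c=1$. $\square$

## 5. Homology with coefficients in a character

In this section the base $R$ is commutative, $\mathfrak g$ is a Lie bialgebra of any rank, and $\chi$ is a character of $\mathfrak g$.

### 5.1. Twisted derivations

Let $W$ be an $R$-module. A linear map $\xi:\mathfrak g\to W$ is a *cocycle* if
$$\xi([x,y])=\chi(x)\xi(y)-\chi(y)\xi(x).$$
A linear map $d:Q(\mathfrak g)\to W$ is a *twisted derivation* if
$$d(a*b)=\widehat\chi(a)d(b)+\epsilon(b)d(a).$$
This forces $d(1)=0$.

Put $E=(\chi\otimes\mathrm{id})\delta$. Then $\chi E=0$. Applying $\chi\otimes\mathrm{id}$ to $\delta[x,y]=x\cdot\delta y-y\cdot\delta x$ shows that $E$ is a derivation of $\mathfrak g$. Consequently $\xi E$ is a cocycle whenever $\xi$ is one.

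For $c=(c_1,\dots,c_p)\in k[t]^p$ and any linear map $\xi:\mathfrak g\to W$, define
$$\Phi_c(\xi)(x_1,\dots,x_p)=\sum_{i=1}^p\Big(\prod_{j\ne i}\chi(x_j)\Big)\,\xi\big(c_i(hE)x_i\big).$$

**Lemma 5.1.** *Let $\phi:\mathfrak g^{\otimes p}\to\mathfrak g^{\otimes q}$ be a universal operation of degree $s$ and let $c\in k[t]^q$. There is $c'\in k[t]^p$, depending only on $c$ and the formula for $\phi$, such that $\Phi_c(\xi)\circ\phi=\Phi_{c'}(\xi E^s)$ for every cocycle $\xi$.*

*Proof.* It suffices to treat one permutation, one bracket or one cobracket. The first case is clear. Put $\zeta=\xi\circ c_i(hE)$, which is a cocycle, and let $\mu$ be the bracket. The other two cases follow from
$$\chi\mu=0,\qquad\zeta\mu=\chi\otimes\zeta-\zeta\otimes\chi,$$
$$(\chi\otimes\chi)\delta=0,\qquad(\chi\otimes\zeta)\delta=\zeta E=-(\zeta\otimes\chi)\delta.\qquad\square$$

**Proposition 5.2.** *The restriction to $\mathfrak g$ of a twisted derivation is a cocycle.*

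*Proof.* We prove the following statement by induction on $r$.

> There are $c^{(p)}\in k[t]^p$, for $p\geq 1$, depending only on $Q$ and $r$, with this property. For all $R,\mathfrak g,\chi,W,d$ such that $h^rW=0$, the map $\xi=d|_{\mathfrak g}$ is a cocycle and $d(x_1\cdots x_p)=\Phi_{c^{(p)}}(\xi)(x_1,\dots,x_p)$.

It is trivial for $r=0$. Assume it for $r$, and let $h^{r+1}W=0$. The induction hypothesis applies to $hd:Q(\mathfrak g)\to hW$. For $1\le s\le r$ and $p\geq2$, Lemma 5.1 then gives $c'\in k[t]^p$ such that
$$d\big(h^sm_s(x_1,x_2\cdots x_p)\big)=h^{s-1}\Phi_{c'}(h\xi E^s)(x_1,\dots,x_p)=\Phi_{t^sc'}(\xi)(x_1,\dots,x_p).$$
The terms with $s>r$ vanish. Applying $d$ to $x_1*(x_2\cdots x_p)$, we obtain
$$\chi(x_1)\,d(x_2\cdots x_p)=d\big(m_0(x_1,x_2\cdots x_p)\big)+\Phi_e(\xi)(x_1,\dots,x_p), \tag{2}$$
where $e\in k[t]^p$ depends only on $Q$, $r$ and $p$.

The average of $m_0(x_1,x_2\cdots x_p)$ over all permutations of the variables is $x_1\cdots x_p$. Averaging (2) therefore gives the required formula for $d(x_1\cdots x_p)$, by induction on $p$.

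Next, antisymmetrize (2) for $p=2$. We find $b\in k[t]$, depending only on $Q$ and $r$, such that
$$\xi([x,y])=\chi(x)\,\xi\big(b(hE)y\big)-\chi(y)\,\xi\big(b(hE)x\big). \tag{3}$$

To determine $b$, take $R=W=k[h]/(h^{r+1})$ and $\mathfrak g=R\otimes\mathfrak b$, with $\chi(H)=1$ and $\chi(X)=0$. Then $EX=X$. By Proposition 4.1, the identity of $\mathfrak g$ extends to an algebra morphism $U(\mathfrak g)\to Q(\mathfrak g)$. It is bijective modulo $h$, hence bijective. So $Q(\mathfrak g)$ has the representation
$$H\mapsto\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad X\mapsto\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
Its diagonal entries are $\widehat\chi$ and $\epsilon$. Its upper right entry is a twisted derivation with $\xi(X)=1$. For $(x,y)=(H,X)$, equation (3) reads $1=b(h)$.

Thus $b\equiv1$ modulo $t^{r+1}$. Returning to the general case, (3) says that $\xi$ is a cocycle. $\square$

### 5.2. Resolution by free Lie bialgebras

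Let $C$ be an $R$-free Lie coalgebra and let $L(C)$ be the free Lie algebra on the module $C$. The cobracket extends uniquely to a Lie algebra $1$-cocycle $L(C)\to\Lambda^2L(C)$. The co-Jacobiator of a $1$-cocycle is again a $1$-cocycle. Here it vanishes on $C$, so it is zero and $L(C)$ is a Lie bialgebra. The functor $L$ is left adjoint to the forgetful functor from Lie bialgebras to Lie coalgebras.

The adjunction gives an augmented simplicial Lie bialgebra
$$L_\bullet\to\mathfrak g,\qquad L_j=L^{j+1}(\mathfrak g).$$
The inclusions $C\to L(C)$ provide an extra degeneracy for the underlying augmented simplicial $R$-module [B-B]. We pull $\chi$ back to each $L_j$.

**Theorem 5.3.** *For all $i$, $\mathrm{Tor}_i^{Q(\mathfrak g)}(R_{\widehat\chi},R)\simeq \mathrm{Tor}_i^{U(\mathfrak g)}(R_\chi,R)$.*

*Proof.* For a Lie bialgebra $\mathfrak l$ with a character $\chi$, let $I=S^{>0}(\mathfrak l)$ be the augmentation ideal of $Q(\mathfrak l)$. The normalized bar complex $B_q(\mathfrak l)=I^{\otimes q}$ computes $\mathrm{Tor}^{Q(\mathfrak l)}(R_{\widehat\chi},R)$. Put
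$$W_Q(\mathfrak l)=\mathrm{coker}(B_2\to B_1)=I\big/\langle a*b-\widehat\chi(a)b:\ a,b\in I\rangle,$$
$$W_0(\mathfrak l)=\mathfrak l\big/\langle[x,y]-\chi(x)y+\chi(y)x:\ x,y\in\mathfrak l\rangle,$$
where the angle brackets denote linear spans. Sending $a$ to the class of $a-\epsilon(a)$ defines a twisted derivation $Q(\mathfrak l)\to W_Q(\mathfrak l)$. By Proposition 5.2, the inclusion $\mathfrak l\subset I$ induces a natural map
$$W_0(\mathfrak l)\to W_Q(\mathfrak l),\tag{4}$$
compatible with the maps $\chi$ and $\widehat\chi$ to $R$.

Suppose that $\mathfrak l=L(C)$. The algebra morphism $T(C)\to Q(\mathfrak l)$ is bijective modulo $h$, hence bijective. So $I\simeq Q(\mathfrak l)\otimes C$ is a free left module. It follows that $B(\mathfrak l)$ has no homology in degrees $\ge2$, and that
$$C\to W_Q(\mathfrak l)=R_{\widehat\chi}\otimes_{Q(\mathfrak l)}I$$
is bijective. The defining relations of $W_0(\mathfrak l)$ show that $C\to W_0(\mathfrak l)$ is onto. Hence (4) is bijective. We obtain a quasi-isomorphism
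$$B(\mathfrak l)\to\big[W_0(\mathfrak l)\xrightarrow{\chi}R\big],$$
whose definition does not involve $C$. It is therefore natural for all the simplicial maps of $L_\bullet$.

On the other hand, $B_q$ is a functor of the underlying $R$-module. Because of the extra degeneracy, $B_q(L_\bullet)$ is a resolution of $B_q(\mathfrak g)$. So we have quasi-isomorphisms
$$B(\mathfrak g)\longleftarrow\mathrm{Tot}\,B(L_\bullet)\longrightarrow \mathrm{Tot}\big[W_0(L_\bullet)\to R\big].$$
The last complex does not depend on the element $h\in R$. The same argument with $h=0$ shows that it computes $\mathrm{Tor}^{U(\mathfrak g)}(R_\chi,R)$. $\square$

## 6. Computation of the modular character

**Theorem 6.1.** *Let $\mathfrak g$ be a Lie superbialgebra over $K$, free of rank $n|m$. Put $A_h=Q(\mathfrak g)$ and $\tau=\mathrm{str\,ad}$. Then $\mathrm{Ext}^i_{A_h}(K,A_h)$ is zero for $i\ne n$ and free of rank one for $i=n$, and $\theta_{A_h}=\widehat\tau$.*

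**Remark.** The trace is that of $\mathfrak g$ over $K$. Chemla observed that a quantization of a unimodular Lie bialgebra $\mathfrak g_0$ may have $\theta_{A_h}\neq\epsilon$ [C2, §5]. By the theorem, this happens exactly when the dequantization is a non-unimodular deformation of $\mathfrak g_0$. It never happens for $Q(\mathfrak g_0[[h]])$.

Proposition 3.1 over $k$ gives condition (G), so Theorem 2.2 gives the first assertion. It also reduces the second one to the equality
$$\theta_{\mathfrak g}=\widehat\tau \tag{5}$$
over the bases $K/h^r$. We prove (5) over every base.

### 6.1. Proof for Lie bialgebras

Let $R$ be commutative, let $\mathfrak g$ have rank $n|0$, and put $A=Q(\mathfrak g)$. The last Koszul differential of $U(\mathfrak g)$ is
$$1\otimes e_1\wedge\dots\wedge e_n\mapsto\sum_i(-1)^{i-1}\big(e_i-\tau(e_i)\big)\otimes e_1\wedge\dots\widehat{e_i}\dots\wedge e_n .$$
Hence $\mathrm{Tor}_n^{U(\mathfrak g)}(R_\tau,R)\simeq R$. By Theorem 5.3, $\mathrm{Tor}^A_n(R_{\widehat\tau},R)\simeq R$.

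The resolution of Proposition 3.1 has length $n$. Its last map $A\to A^n$ has the form $a\mapsto(a*y_1,\dots,a*y_n)$. Therefore
$$\mathrm{Ext}^n_A(R,A)=A\Big/\sum_i y_i*A,\qquad \mathrm{Tor}^A_n(R_{\widehat\tau},R)=\{u\in R:\ u\,\widehat\tau(y_i)=0\text{ for all }i\}.$$
Each $\widehat\tau(y_i)$ annihilates a module isomorphic to $R$, so it is zero. Thus $\widehat\tau$ induces a surjection of right $A$-modules $\mathrm{Ext}^n_A(R,A)\to R_{\widehat\tau}$. This proves (5).

### 6.2. Proof for Lie superbialgebras

The Koszul resolution is now infinite and the preceding argument is unavailable. We deduce (5) from the even case by invariant theory. It is essential here that §6.1 holds over an arbitrary commutative base.

Let $V=k^{n|m}$ and $T_N(V)=V^{\otimes N}\otimes V^{*\otimes N}$.

**Lemma 6.2.** *Fix $m$ and $N_0$. For all sufficiently large $n$, the following hold.*

*a) For $N\le N_0$, the projection $T_N(V)\to T_N(V_{\bar0})$ maps the $\mathfrak{gl}(V)$-invariants bijectively onto the $\mathfrak{gl}(V_{\bar0})$-invariants.*

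*b) Taking $\mathfrak{gl}(V)$-invariants is exact on subquotients of finite direct sums of the $T_N(V)$ with $N\le N_0$.*

*Proof.* a) The invariants of $T_N(V)=\mathrm{End}(V^{\otimes N})$ are spanned by the permutations ([S], [B-R]). These project to the permutations of $V_{\bar0}^{\otimes N}$, which form a basis of the $\mathfrak{gl}_n$-invariants when $n\ge N$.

b) Order the basis of $V$ so that the odd vectors come right after the first $\lfloor n/2\rfloor$ even ones. Put $s_i=(-1)^{|i|}$. The Casimir element $\mathcal C=\sum s_jE_{ij}E_{ji}$ acts on a simple module of highest weight $\lambda$ by
$$\mathcal C(\lambda)=\sum_i\lambda_i\Big(s_i\lambda_i+\sum_{j>i}s_j-\sum_{j<i}s_j\Big).$$
For a composition factor of $T_N(V)$, the $\lambda_i$ are integers, $\sum|\lambda_i|\le2N_0$, and the coordinates of even index parity are non-increasing. For large $n$, the positive ones among these therefore occur in the first $2N_0$ places, and the negative ones in the last $2N_0$ places. It follows that
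$$\mathcal C(\lambda)=n\sum_{|i|=0}|\lambda_i|+O(1),$$
with an error bounded in terms of $m$ and $N_0$.

So, for large $n$, $\mathcal C(\lambda)=0$ forces $\lambda_i=0$ whenever $|i|=0$. The highest weight vector is then $\mathfrak{gl}_n$-invariant. Its annihilator is a subalgebra containing $\mathfrak{gl}_n$, and also $E_{1,a}$ and $E_{a,n+m}$ for every $a$ with $|a|=1$. These generate $\mathfrak{gl}(V)$, so the composition factor is trivial.

In any of the modules considered, the generalized kernel of $\mathcal C$ is thus a submodule with only trivial composition factors. The diagonal matrices act semisimply on it, hence by zero, and then so do the root vectors. So the invariants coincide with the generalized kernel of $\mathcal C$, which is an exact functor. $\square$

*The universal base.* Let $\mathcal O(V)$ be the supercommutative algebra generated by the structure constants of a bracket and a cobracket on $V$, subject to the Jacobi, co-Jacobi and cocycle relations. It is bigraded by the degrees in the bracket and in the cobracket, and it carries a tautological Lie superbialgebra.

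Fix $\ell\geq1$. Over the base $\mathcal O(V)[h]/(h^\ell)$, write
$$(\theta-\widehat\tau)|_V=\sum_{r<\ell}h^rf_r,\qquad f_r\in\mathcal O(V)\otimes V^* .$$
By Proposition 3.1 b), each $f_r$ is invariant under the supergroup $GL(V)$, hence under $\mathfrak{gl}(V)$. The quantization depends on $h$ and $\delta$ only through $h\delta$, so $f_r$ has degree $r$ in the cobracket. Invariance under scalar matrices then shows that it has degree $r+1$ in the bracket. Thus $f_r$ is an invariant of
$$M(V)=\mathcal O(V)_{r+1,r}\otimes V^*.$$

*Comparison with the even case.* The definition of $\mathcal O(V)$ gives an exact sequence of $\mathfrak{gl}(V)$-modules
$$J(V)\to F(V)\to M(V)\to0.$$
Here $F(V)$ is defined like $M(V)$, but without the three relations. It is a direct summand of $T_{3r+2}(V)$, cut out by symmetrizers. The module $J(V)$ is a sum of at most three copies of $T_{3r+1}(V)$. Its basis vectors are sent to the products of a component of one of the relations with a monomial of complementary degree.

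Setting to zero every coordinate that involves an odd basis vector maps this sequence to the corresponding sequence for $V_{\bar0}$. Let $n$ be large. Both sequences remain exact on invariants, by Lemma 6.2 b). The maps on the invariants of $J$ and $F$ are bijective, by Lemma 6.2 a). Hence
$$M(V)^{\mathfrak{gl}(V)}\to M(V_{\bar0})^{\mathfrak{gl}(V_{\bar0})}$$
is bijective.

After the change of base $\mathcal O(V)\to\mathcal O(V_{\bar0})$, the tautological object becomes the direct sum of the even tautological Lie bialgebra and an odd module with zero bracket and cobracket. By Proposition 3.1 c) and §6.1, the image of $f_r$ is zero. So $f_r=0$ for all $r<\ell$, once $n$ is large in terms of $m$ and $\ell$.

*Conclusion.* Let $\mathfrak g$ have finite rank over a base in which $h^\ell=0$. Add an even summand $\mathfrak a$ of large rank, with zero bracket and cobracket. Then $\mathfrak g\oplus\mathfrak a$ is obtained by change of base from a tautological object for which all the $f_r$ vanish. By Proposition 3.1 b) and c), $\theta_{\mathfrak g}$ and $\widehat\tau$ agree on $\mathfrak g$. Since $\mathfrak g$ generates $Q(\mathfrak g)$, this proves (5) and Theorem 6.1. $\square$

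## 7. Link with quantized function algebras

Let $F_h$ be a quantum formal series Hopf algebra in finitely many variables, and put $I=\epsilon^{-1}(hK)$. The $h$-adic completion $F_h^\vee$ of $\sum h^{-j}I^j$ is a quantized enveloping algebra containing $F_h$. Chemla proves in [C2, §6.4] that
$$\theta_{F_h}(x_i)=h\,\theta_{F_h^\vee}(h^{-1}x_i)$$
for a system of coordinates $x_i\in\ker\epsilon$. A character of $F_h$ maps $I$ into $hK$, so it is determined by its values on the $x_i$. Thus $\theta_{F_h}$ is the restriction of $\theta_{F_h^\vee}$.

**Theorem 7.1.** *a) Let $F_h$ be as above and write $F_h^\vee=Q(\mathfrak g)$. Then $\theta_{F_h}$ is the restriction to $F_h$ of evaluation at $\mathrm{tr\,ad}_{\mathfrak g}$.*

*b) Let $A_h$ be a Hopf deformation of $\mathcal O(G)$, where $G$ is an affine algebraic group. Its completion $F_h$ at $I=\epsilon^{-1}(hK)$ is a quantum formal series Hopf algebra. If $F_h^\vee=Q(\mathfrak g)$, then $\theta_{A_h}$ is the composite*
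$$A_h\to F_h\subset Q(\mathfrak g)\xrightarrow{\ \widehat\tau\ }K .$$

*Proof.* Part a) follows from Theorem 6.1 and the preceding paragraph.

In b), $A_h$ is noetherian [C2, §4]. The ideal $I$ is generated by a centralizing sequence, namely $h$ followed by lifts of generators of the maximal ideal of the unit $e\in G$. So $I$ has the Artin–Rees property [M-R, 4.2.7]. Completing the sequence $0\to A_h\xrightarrow{h}A_h\to\mathcal O(G)\to0$ therefore gives an exact sequence
$$0\to F_h\xrightarrow{h}F_h\to\widehat{\mathcal O}_{G,e}\to0 .$$
By successive approximation, each element of $F_h$ is a unique ordered power series in $h$ and lifts of local coordinates at $e$. The Hopf structure extends to $F_h$, because $\Delta(I)\subset I\widehat\otimes A_h+A_h\widehat\otimes I$ and $S(I)\subset I$. This proves the first assertion.

Let $P\to K$ be a resolution by free $A_h$-modules of finite rank. Since $\widehat{\mathcal O}_{G,e}$ is flat over $\mathcal O(G)$, the complex $F_h\otimes_{A_h}P\to K\to0$ is exact modulo $h$. By Lemma 2.1 it is exact. The natural map between the dual complexes induces a right $A_h$-linear map $\Omega_{A_h}\to\Omega_{F_h}$. By flatness and Theorem 2.2, this map is bijective modulo $h$, hence bijective. Now apply a). $\square$

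## 8. Applications

From now on Lie bialgebras are even and of finite rank. Juxtaposition denotes the quantized product, and $\Delta(a)=a_1\otimes a_2$ in the completed sense. For a Lie bialgebra $\mathfrak l$ over $k$, we write $Q(\mathfrak l)$ for $Q(\mathfrak l[[h]])$.

Let $\lambda$ be a character of $\mathfrak g$ and let $E=(\lambda\otimes\mathrm{id})\delta$. Since $\mathrm{ad}(Ex)=[E,\mathrm{ad}\,x]$ has trace zero, $(\lambda\otimes\tau)\delta=0$. So $(\tau,\lambda)$ is a morphism from $\mathfrak g$ to the Lie bialgebra $K^2$ with zero bracket and cobracket. The quantization of the latter is generated by commuting primitive elements. Hence, for $s\in K$,
$$(\widehat{s\tau}\otimes\widehat\lambda)\Delta=\widehat{s\tau+\lambda}. \tag{6}$$

### 8.1. Poincaré duality and induced representations

The duality theorems of [C2] now become explicit.

**Corollary 8.1.** *a) If $\mathfrak g$ has rank $n$ over $K$ and $M$ is a $Q(\mathfrak g)$-module, then*
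$$\mathrm{Ext}^i_{Q(\mathfrak g)}(K,M)\simeq\mathrm{Tor}_{n-i}^{Q(\mathfrak g)}(K_{\widehat\tau},M).$$

*b) Let $\mathfrak p\subset\mathfrak l$ be Lie bialgebras over $k$, let $\lambda$ be a character of $\mathfrak p$, and put $\lambda'=\lambda+\mathrm{tr\,ad}_{\mathfrak p}$. Then*
$$\mathrm{Ext}^{\dim\mathfrak p}_{Q(\mathfrak l)}\big(Q(\mathfrak l)\otimes_{Q(\mathfrak p)}K_{\widehat\lambda},\,Q(\mathfrak l)\big)\simeq K_{\widehat{\lambda'}}\otimes_{Q(\mathfrak p)}Q(\mathfrak l).$$

*Proof.* The isomorphism of [C2, §8.1] is a), with $\Omega_{Q(\mathfrak g)}$ in place of $K_{\widehat\tau}$. By [C2, §8.2], the left side of b) is induced from the character $u\mapsto\theta_{Q(\mathfrak p)}(u_1)\widehat\lambda(S^2u_2)$. Characters are fixed by $S^2$, so both assertions follow from Theorem 6.1 and (6). $\square$

### 8.2. Hochschild cohomology

Let $\mathfrak g$ have rank $n$ over $K$. Put $A=Q(\mathfrak g)$ and $A^e=A\widehat\otimes A^{op}$. For an automorphism $\nu$, let $A_\nu$ be the bimodule $A$ with right action twisted by $\nu$.

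We call $\nu$ a *Nakayama automorphism* if $A$ has a finite resolution by free $A^e$-modules of finite rank and $\mathrm{Ext}^\bullet_{A^e}(A,A^e)$ is $A_\nu$, placed in degree $n$. This determines $\nu$ up to inner automorphisms. The algebra is *Calabi–Yau* if one can take $\nu=\mathrm{id}$.

**Theorem 8.2.** *Let $\kappa=\widehat{\tau/2}$. Then $a\mapsto\kappa(a_1)a_2\kappa(a_3)$ is a Nakayama automorphism of $A$. The algebra $A$ is Calabi–Yau if and only if $\tau=0$.*

**Remark.** The first step of the proof is the argument of Brown and Zhang [B-Z], in a completed setting; compare [C2, §8.3]. The comparison with the opposite coproduct, which gives their formula for $S^4$, is also theirs. See [W-Z] for recent work on that formula.

*Proof.* Write $\theta=\theta_A$. Consider the algebra morphism $j:A\to A^e$, $j(a)=a_1\otimes S(a_2)$. Modulo $h$, it is the diagonal embedding $U(\mathfrak g_0)\to U(\mathfrak g_0\oplus\mathfrak g_0)$, where $\mathfrak g_0=\mathfrak g/h\mathfrak g$. By the Poincaré–Birkhoff–Witt theorem, the target is free over the source on both sides, with a basis taken in either tensor factor.

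Let $P\to K$ be a lift of the Koszul resolution [C2, §6.2]. The complex $A^e\otimes_AP$, augmented to $A$ by $u\otimes v\mapsto uv$, is exact modulo $h$. By Lemma 2.1 it is a resolution of $A$. Its $A^e$-dual is $\mathrm{Hom}_A(P,A)\otimes_AA^e$, whose last term is $A^e$.

Put $\nu(a)=\theta(a_1)S^2(a_2)$, and define $\pi:A^e\to A_\nu$ by $\pi(u\otimes v)=v\,\nu(u)$. This is a map of right $A^e$-modules. Since $S(a_2)\nu(a_1)=\theta(a)$, we have $\pi(j(a)z)=\theta(a)\pi(z)$. So $\pi$ is an augmentation of the dual complex. The augmented complex is exact modulo $h$, by the freeness noted above, hence exact. Thus $\nu$ is a Nakayama automorphism.

The same argument for the opposite coproduct shows that $\nu'(a)=S^{-2}(a_1)\theta(a_2)$ is also a Nakayama automorphism. Hence $\nu\nu'^{-1}$ is conjugation by a unit $w$. The units of $U(\mathfrak g_0)$ are scalars, so we may take $w\equiv1$ modulo $h$.

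Let $l(a)=\kappa(a_1)a_2$ and $\rho(a)=a_1\kappa(a_2)$. The automorphisms $l$, $\rho$ and $S^2$ commute. By Theorem 6.1 and (6), $\theta$ is the convolution square of $\kappa$. Therefore $\nu=S^2l^2$ and $\nu'=S^{-2}\rho^2$.

Put $\gamma=S^2l\rho^{-1}$. Then $\gamma^2=\nu\nu'^{-1}=\mathrm{Ad}\,w$. Moreover $\gamma\equiv\mathrm{id}$ modulo $h$, because $U(\mathfrak g_0)$ is cocommutative. It follows that
$$\gamma=\exp\big(\tfrac12\log\gamma^2\big)=\mathrm{Ad}(w^{1/2})$$
is inner. Since $\nu=\gamma\, l\rho$, the automorphism $l\rho$ is a Nakayama automorphism, as claimed.

If $\tau=0$, then $l\rho=\mathrm{id}$. Conversely, if $l\rho$ is inner, then $\widehat\tau=\epsilon\circ l\rho=\epsilon$, so $\tau=0$. $\square$
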